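# The Gidas–Spruck theorem for quasilinear nonlocal equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Liouville theorem, a universal Harnack inequality and the universal singularity estimate in the whole superlinear, Sobolev-subcritical range for the quasilinear Choquard equation and for the Lane–Emden equation of the fractional $m$-Laplacian. No symmetry, decay or global energy bound is assumed. We also find the sharp Liouville exponent for the weighted operator $\operatorname{div}(|x|^{-\alpha}|\nabla u|^{m-2}\nabla u)$. The proofs use a nonnegative test function built from one-dimensional sections of the superlevel sets of the solution.

## 1. Introduction

Filippucci and Ghergu [FG] studied isolated singularities for the coercive inequality
$$\operatorname{div}(|x|^{-\alpha}|\nabla u|^{m-2}\nabla u)\ge (I_\beta*u^p)u^q$$
and for its two-sided version. Their basic estimate is $u\le C|x|^{-\sigma}$ with $\sigma=\frac{m+\alpha+\beta}{p+q-m+1}$. The Choquard equation itself has the opposite sign and $q=p-1$. For that sign the Keller–Osserman mechanism is absent, and a universal estimate of this kind contains a Liouville theorem of Gidas–Spruck type. We prove such theorems here.

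### Results

Let $m>1$, $0<s\le1$ and $0\le\beta<N$. Put $K(z)=|z|^{-N-sm}$ and $j(t)=|t|^{m-2}t$. Let $I_\beta(z)=|z|^{\beta-N}$ for $\beta>0$, and use the convention $I_0*f=f$. For an even kernel $k\ge0$ define
$$\langle L_ku,\psi\rangle=\iint (u(x)-u(y))_+^{m-1}(\psi(x)-\psi(y))\,k(x-y)\,dx\,dy .$$
For integrable $k$ this means $L_ku(x)=\int j(u(x)-u(y))k(x-y)\,dy$. Let $L=L_K=(-\Delta_m)^s$ if $s<1$, and $L=-\Delta_m$ if $s=1$. For constants $a\ge b>0$ consider
$$b\,(I_\beta*u^p)\,u^{p-1}\le Lu\le a\,(I_\beta*u^p)\,u^{p-1}.\tag{1.1}$$

A *positive solution in $\Omega$* is a measurable $u:\mathbb R^N\to[0,\infty)$ that is positive and continuous in $\Omega$, belongs to $W^{s,m}_{\rm loc}(\Omega)$, and satisfies (1.1) weakly in $\Omega$. For the terms to be defined, we require $\int u^{m-1}(1+|y|)^{-N-sm}<\infty$ if $s<1$, and $\int u^p(1+|y|)^{\beta-N}<\infty$ if $\beta>0$.

**Theorem 1.** *Let $sm<N$, and set*
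$$p^*=\frac{m(N+\beta)}{2(N-sm)},\qquad \sigma=\frac{sm+\beta}{2p-m}.$$
*Assume $\frac m2<p<\frac ba\,p^*$. There is $C=C(N,m,s,\beta,p,a,b)$ such that every positive solution of (1.1) in a ball $B_R(x_0)$ satisfies*
$$\sup_{B_{R/2}(x_0)}u\le C\inf_{B_{R/2}(x_0)}u,\qquad \sup_{B_{R/2}(x_0)}u\le CR^{-\sigma}.$$
*In particular, there is no positive solution in $\mathbb R^N$, and positive solutions in any domain $\Omega$ satisfy $u\le C\operatorname{dist}(\cdot,\partial\Omega)^{-\sigma}$.*

For equations ($a=b$) this is the whole superlinear subcritical range. Thus neither of the following has a positive entire solution:
$$(-\Delta_m)^su=u^q,\qquad m-1<q<\frac{Nm}{N-sm}-1,\tag{1.2}$$
$$-\Delta_mu=(I_\beta*u^p)u^{p-1},\qquad \frac m2<p<\frac{m(N+\beta)}{2(N-m)}.\tag{1.3}$$

The second theorem concerns the operator of [FG], with an additional Hénon weight:
$$-\operatorname{div}(|x|^{-\alpha}|\nabla u|^{m-2}\nabla u)=|x|^\gamma\big(I_\beta*(|\cdot|^\gamma u^p)\big)u^{p-1}\quad\text{in }\mathbb R^N\setminus\{0\}.\tag{1.4}$$
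Solutions are weak solutions in $C\cap W^{1,m}_{\rm loc}(\mathbb R^N\setminus\{0\})$ whose potential is finite away from $0$.

**Theorem 2.** *Let $N\ge2$, $\alpha,\gamma\in\mathbb R$, $N>m+\alpha$ and $p>m/2$. Set*
$$p^*_{\alpha,\gamma}=\frac{m(N+\beta+2\gamma)}{2(N-m-\alpha)}.$$
*If $p<p^*_{\alpha,\gamma}$, then (1.4) has no positive solution with $\int_{B_1}|x|^{-\alpha}|\nabla u|^m<\infty$. In particular it has none that is bounded near $0$. If $p=p^*_{\alpha,\gamma}$, it has a positive solution with $\int_{\mathbb R^N}|x|^{-\alpha}|\nabla u|^m<\infty$.*

### Previous results

The subcritical Liouville theorem was known when the equation is local or the diffusion is linear.

* For $s=1$, $\beta=0$ it is due to Gidas and Spruck [GS] ($m=2$) and to Serrin and Zou [SZ] (general $m$). For universal bounds see [SZ, PQS].
* For $m=2$, the fractional and Choquard equations are treated by moving planes and the Kelvin transform; see [CLL, Le1].
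* The Hénon–Lane–Emden conjecture for the Laplacian was recently proved in [O], and the fractional Lane–Emden conjecture in [MW]. The former contains the Liouville statement of Theorem 2 for $m=2$, $\alpha=\beta=0$ and solutions continuous at $0$.

For $m\ne2$ with a nonlocal term, the best unconditional results I know are those for supersolutions, which stop at Serrin-type exponents. For (1.2) this means $q<\frac{N(m-1)}{N-sm}$ [DQ]; see [Liu, DPQ] for the endpoint. For Choquard inequalities see [GKS]. The papers [DLL, Le2] treat finite-energy solutions of the Choquard equation at the critical exponent.

To my knowledge, Theorem 1 is new beyond the supersolution range whenever $m\neq2$ and $(s,\beta)\ne(1,0)$. Theorem 2 is new in the same sense for $m\ne2$, $\beta>0$. Even for $\beta=0$, I know of no earlier result covering all weights when $m\neq 2$.

The exponent $p^*$ cannot be included in Theorem 1. At $p=p^*$, entire solutions are given by multiples of $(1+|x|^2)^{-(N-2s)/2}$ when $m=2$. They are given by extremal functions when $\beta=0$ (see [BMS] for $s<1$), and when $s=1$, $p^*>1$ (see [DLL, Le2]). Some restriction on $a/b$ is needed already for the Laplacian [Ta]. We do not claim that ours is optimal.

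### Method

Three ideas come from [O]: slicing superlevel sets into intervals, comparing pairs of intervals through their midpoints, and discarding long intervals by averaging over directions (near the radial one in the weighted case). The underlying sign is that of continuous Steiner symmetrization [Br].

The arguments of [O, MW] represent the solution by a Green kernel, which is not possible when $m\ne2$. The new ingredients here are a test function $w\ge0$ and inequality (2.3), which estimates the nonlinear operator tested against $w$. They give Theorem 1 without a Pohozaev or Bochner identity. When $s<1$, no regularity beyond that in the definition of solution is needed.

Besides textbook results, we use the following facts.

* If $s=1$, solutions of (1.1) and (1.4) are $C^1$ [To].
* *Weak Harnack inequality.* If $u\ge0$ in $\mathbb R^N$ and $Lu\ge0$ in $B_{100}$, then $\int_{B_4}u^{m-1}\le C(\inf_{B_4}u)^{m-1}$ [Tr, DKP1, KKP]. The same holds for the operator in (1.4) on fixed annuli [Tr].
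* *Iteration lemma* [Gi, Lemma 6.1]. If a bounded function $E\geq0$ satisfies $E(r)\le\frac12E(r')+C(r'-r)^{-C}$ for $2\le r<r'\le3$, then $E(2)$ is bounded in terms of $C$.

## 2. The test function

Fix a unit vector $e$, and use coordinates $x=(x_1,x')$ in which $e=e_1$. Fix $\delta>0$ and nonnegative, compactly supported Lipschitz functions $v,\varphi$. Call a kernel *admissible* if it is nonnegative, Lipschitz, compactly supported and radially nonincreasing.

For $c\in\mathbb R$, let $\pi_c(\tau)$ be the point of $[\tau-\delta,\tau+\delta]$ nearest to $c$. Put
$$X_c(x)=\int_{\pi_c(x_1)}^{x_1}\varphi(\tau,x')\,d\tau .$$
This function is Lipschitz in $x$ and nonincreasing in $c$, and $(x_1-c)X_c(x)\ge0$. For an interval $I=(y_-,y_+)$ on a line parallel to $e$, let $c_I$ be its midpoint and write $[\psi]_I=\psi(y_+)-\psi(y_-)$.

**Lemma 3.** *We have $[X_{c_I}]_I\le\int_I\varphi$, with equality if $|I|\le2\delta$. If $\psi\ge0$ is a nonincreasing function of $|y_1-c|$ on the line containing $I$, then*
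$$[X_c\psi]_I\le[X_{c_I}\psi]_I .$$

*Proof.* We have
$$[X_c]_I=\int_I\varphi-\int_{\pi_c(y_-)}^{\pi_c(y_+)}\varphi .$$
The map $\pi_c$ is nondecreasing. The last interval of integration contains the possibly empty interval $(y_-+\delta,y_+-\delta)$, and equals it when $c=c_I$. This proves the first claim. It also shows that $d=X_{c_I}-X_c$ satisfies $d(y_+)\ge d(y_-)$.

If $c\ge c_I$, then $d\ge0$ and $\psi(y_+)\ge\psi(y_-)$. If $c\le c_I$, then $d\le0$ and $\psi(y_+)\le\psi(y_-)$. In both cases $[d\psi]_I\ge0$. ∎

For $t>0$, let $\mathcal J(x',t)$ be the family of components of $\{v(\cdot,x')>t\}$. For $0<t<v(x)$, let $J(x,t)$ be the component containing $x$, and let $c(x,t)$ be its midpoint.

If $\partial_1v(x)$ exists and is nonzero, then $x$ is an endpoint of exactly one $J\in\mathcal J(x',v(x))$. At such points define
$$w(x)=w[\varphi](x)=|\partial_1v(x)|\,|X_{c_J}(x)|,$$
and put $w=0$ elsewhere. These objects are jointly measurable in $(x,t,e)$, because the condition that a compact segment lie in $\{v>t\}$ is open.

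On each line and for almost every $t$, the set $\{v=t\}$ is finite and $\partial_1v$ exists and is nonzero on it. So for Borel $\psi\ge0$ the one-dimensional area formula gives
$$\int w(x)\,\psi(x,v(x))\,dx=\int dx'\int_0^\infty dt\sum_{J\in\mathcal J(x',t)}[X_{c_J}\psi(\cdot,t)]_J .\tag{2.1}$$
Each endpoint contributes a nonnegative amount. The definition of $w$ and Lemma 3 give
$$0\le w\le\delta\|\varphi\|_\infty|\nabla v|,\qquad \int w\,v^{q-1}\le\frac1q\int\varphi\, v^q\quad(q>0).\tag{2.2}$$

**Lemma 4.** *Let $k$ be admissible, and put*
$$S_c(x,y)=\big(\partial_1X_c(x)+\partial_1X_c(y)\big)k(x-y)+\big(X_c(x)-X_c(y)\big)\partial_1k(x-y).$$
*Then, for $m>1$ and $p>0$,*
$$\int w\,L_kv\le\iint_{v(x)>v(y)}\int_{v(y)}^{v(x)}(t-v(y))^{m-1}S_{c(x,t)}(x,y)\,dt\,dx\,dy,\tag{2.3}$$
$$\int w\,v^{p-1}(k*v^p)\ge\frac12\iint v(y)^p\int_0^{v(x)}t^{p-1}S_{c(x,t)}(x,y)\,dt\,dx\,dy.\tag{2.4}$$

*Proof.* Note that $S_c=\partial_{x_1}\big(X_c(x)k(x-y)\big)+\partial_{y_1}\big(X_c(y)k(x-y)\big)$. It is bounded and compactly supported uniformly in $c$, which justifies the uses of Fubini's theorem below.

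For $J\in\mathcal J(x',t)$, put $k_J(y)=\int_Jk(x-y)\,dx_1$. On every line parallel to $e$, this is a compactly supported, nonincreasing function of $|y_1-c_J|$.

For (2.3), write
$$\int wL_kv=\iint(v(x)-v(y))_+^{m-1}(w(x)-w(y))\,k(x-y)\,dx\,dy .$$
Apply (2.1) in $x$ to the term containing $w(x)$, calling the level $t$. Apply it in $y$ to the other term, calling the level $t'$. Then insert
$$(t-v(y))_+^{m-1}=(m-1)\int_0^t(t-t')^{m-2}\mathbf 1_{v(y)\le t'}\,dt',$$
$$(v(x)-t')_+^{m-1}=(m-1)\int_{t'}^\infty(t-t')^{m-2}\mathbf 1_{v(x)>t}\,dt .$$
With $B=\{v(\cdot,y')>t'\}$, this gives
$$\int wL_kv=(m-1)\iint dx'dy'\iint_{0<t'<t}(t-t')^{m-2}\sum_{J\in\mathcal J(x',t)}T_J\;dt\,dt',$$
where
$$T_J=\Big[X_{c_J}\int_{B^c}k(\cdot-y)\,dy_1\Big]_J-\sum_{I\in\mathcal J(y',t')}[X_{c_I}k_J]_I .$$
By Lemma 3,
$$\sum_I[X_{c_I}k_J]_I\ge\sum_I[X_{c_J}k_J]_I=\int_B\partial_1(X_{c_J}k_J)=-\int_{B^c}\partial_1(X_{c_J}k_J).$$
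Hence $T_J\le\int_J\int_{B^c}S_{c_J}\,dy_1dx_1$. Integration in $t'$ gives (2.3).

For (2.4), use (2.1), the layer-cake formula and symmetry. The left side equals
$$\frac p2\iint dx'dy'\iint (tt')^{p-1}\sum_{J\in\mathcal J(x',t)}\ \sum_{I\in\mathcal J(y',t')}\Big([X_{c_J}k_I]_J+[X_{c_I}k_J]_I\Big)\,dt\,dt' .$$
By Lemma 3, each summand is at least $[X_{c_J}k_I]_J+[X_{c_J}k_J]_I=\int_J\int_IS_{c_J}$. Integration in $t'$ gives (2.4). ∎

## 3. A one-sided Pohozaev inequality for supersolutions

Throughout this section, either $s=1$, or $s<1$ and $sm<N$. We work with the following data.

* $D$ is an open set of diameter at most $C_0$.
* $g,h>0$ are functions on $D$ whose logarithms are $C_0$-Lipschitz.
* $u\ge0$ on $\mathbb R^N$ is positive and continuous in $D$, and $u\in W^{s,m}_{\rm loc}(D)$. If $s=1$, then $u\in C^1(D)$. If $s<1$, then $\int u^{m-1}(1+|y|)^{-N-sm}<\infty$.
* $\varrho\ge0$ on $\mathbb R^N$ equals $gu^p$ in $D$, and $V=I_\beta*\varrho$ is finite and continuous in $D$.

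Put $F=hVu^p$. If $s=1$, put $\Gamma=|\nabla u|^m$. If $s<1$, put
$$\Gamma(x)=\int(u(x)-u(y))_+^mK(x-y)\,dy .$$
Write $E(U)=\int_U(\Gamma+F)$. We assume
$$Lu\ge hVu^{p-1}-C_0|\nabla u|^{m-1}\ \text{ in }D,\qquad\int_D\Big(u^{m-1}+\frac{\Gamma+F}{u^m}\Big)\le C_0,\tag{3.1}$$
where the gradient term is omitted if $s<1$. Constants $C$ depend only on $C_0$ and the exponents.

Let $Z$ be compact, and let $Z_r$ be its closed $r$-neighbourhood. Let $0<\varepsilon\le\frac12$ be such that $U:=Z_{20\varepsilon}\subset D$. Call a quantity *negligible* if it is at most $C(\varepsilon E(U)+\varepsilon^{-C})$.

**Lemma 5.** *For fixed $\kappa>0$ and $M=\varepsilon^{-\kappa}$, the quantities $M\int_Zu^m$ and $\int_UF\min(1,M/u)^p$ are negligible.*

*Proof.* For $x\in Z$ and $r\le\varepsilon$, average the inequality
$$u(x)^{m-1}\le C(u(x)-u(y))_+^{m-1}+Cu(y)^{m-1}$$
over $y\in B_r(x)$. Raise the result to the power $m/(m-1)$ and integrate over $Z$. This gives
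$$\int_Zu^m\le Cr^{sm}E(U)+Cr^{-Nm/(m-1)} .$$
Taking $r$ to be a high power of $\varepsilon$ proves the first claim. The second follows from (3.1) and $\min(1,M/u)^p\le\varepsilon+(M\varepsilon^{-1/p}/u)^m$. ∎

Let $de$ be the uniform probability measure on $S^{N-1}$, and write $\hat z=z/|z|$. Put $V_e=V$ if $\beta=0$, and
$$V_e(x)=(N-\beta)\int_{|z|<\varepsilon}(e\cdot\hat z)^2I_\beta(z)\varrho(x-z)\,dz\quad\text{if }\beta>0 .$$
Define
$$H(x,e)=\frac{hu^p(2V-V_e)}{2p},\qquad G(x,e)=\begin{cases}\frac1m|\nabla u|^m-|\nabla u|^{m-2}(\partial_eu)^2,&s=1,\\[2pt] \frac{N-sm}{Nm}\,\Gamma,&s<1.\end{cases}$$
In all cases,
$$\int H\,de\ge\frac{N+\beta}{2Np}F,\qquad\int G\,de=\frac{N-sm}{Nm}\Gamma.\tag{3.2}$$

**Proposition 6.** *Let $\varphi(x,e)\ge0$ be continuous, bounded by $\Lambda$, $\Lambda$-Lipschitz in $x$, and zero for $x\notin Z$. If $s<1$, assume that $\varphi$ does not depend on $e$. Then*
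$$\iint\varphi\,(H-G)\,dx\,de\le C\Lambda\big(\varepsilon E(U)+\varepsilon^{-C}\big).$$

*Proof.* We may take $\Lambda=1$.

If $s=1$, put $L^0=L$ and $f_0=C_0|\nabla u|^{m-1}$. If $s<1$, put $K^0=(K-\varepsilon^{-N-sm})_+$, $L^0=L_{K^0}$ and $f_0=\|K-K^0\|_{1}u^{m-1}=C\varepsilon^{-sm}u^{m-1}$. In the second case $L_{K-K^0}u\le f_0$, because $u\ge0$. So in both cases
$$L^0u\ge f:=hVu^{p-1}-f_0\quad\text{in }D,$$
and $f$ is continuous.

**Step 1. Regularization.** As in [JJ], we use an infimal convolution with a suitable power. Let $\nu=\max(2,\frac m{m-1})$, and on $Z_{15\varepsilon}$ set
$$v=v_n=\min_{|\xi|\le\varepsilon}u_\xi,\qquad u_\xi(x)=u(x+\xi)+n|\xi|^\nu .$$
Below, $o(1)$ refers to $n\to\infty$. Both $o(1)$ and constants $C_n$ may depend on $u$ and $\varepsilon$.

Minimizers satisfy $|\xi|\le\tau_n$ with $\tau_n\to0$, and $v_n\to u$ uniformly. Take $n$ large. At each $x\in Z_{14\varepsilon}$, with minimizer $\xi$, the function
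$$P(y)=u(x+\xi)+n|y-x-\xi|^\nu$$
touches $v$ from above in $B_{\varepsilon/2}(x)$. Hence $v$ is locally Lipschitz and semiconcave.

Multiply $v$ by a cutoff that equals $1$ on $Z_{13\varepsilon}$ and is supported in the interior of $Z_{14\varepsilon}$. Then $v$ is Lipschitz on $\mathbb R^N$ and $0\le v\le u\mathbf 1_D$.

We claim that for $x\in Z_{12\varepsilon}$ there is a unit vector $\theta$ such that, for $0<r\le\varepsilon$ and almost every unit vector $\omega$,
$$j(v(x)-v(x+r\omega))+j(v(x)-v(x-r\omega))\ge-C_nr^m\big(1+|\theta\cdot\omega|^{m-2}\big).\tag{3.3}$$
Only $r<\varepsilon/2$ needs proof. There $v(x)-v(x\pm r\omega)\ge\mp\ell-\rho$, where $\ell=r\nabla P(x)\cdot\omega$ and $\rho=C_n(|\xi|+r)^{\nu-2}r^2$. For $m\ge2$, the claim follows from the mean value theorem. For $m<2$, use
$$|j(\pm\ell-\rho)-j(\pm\ell)|\le C\min(\rho^{m-1},|\ell|^{m-2}\rho).$$
If $|\xi|\le r$, the first bound is at most $C_nr^m$. If $|\xi|>r$, the second is at most $C_nr^m|\hat\xi\cdot\omega|^{m-2}$, because $(\nu-1)(m-2)+\nu-2=0$. This proves (3.3). Its right side is integrable in $\omega$, since $m>1$.

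Let $w_e=w[\varphi(\cdot,e)]$ be the function of Section 2 for this $v$, the direction $e$ and $\delta=2\varepsilon$. Put $\bar w=\int w_e\,de$. By (2.2), $\bar w$ is bounded and vanishes almost everywhere on $\{\nabla v=0\}$. It is supported in $Z_{2\varepsilon}$, and $\int\bar w$ is bounded independently of $n$.

**Step 2. The function $\bar w$ can be used as a test function.** We find admissible kernels $k_i$, supported in $\overline{B_\varepsilon}$, such that
$$\int\bar wf\le\liminf_{i\to\infty}\int\bar w\,L_{k_i}v+o(1).\tag{3.4}$$

*Case $s=1$.* Choose an admissible $k$ with $\frac12\int|\eta\cdot z|^mk(z)\,dz=|\eta|^m$ for all $\eta\in\mathbb R^N$. For large $i$ put $k_i(z)=i^{N+m}k(iz)$. By (3.3), $L_{k_i}v\ge-C_n$ on $Z_{12\varepsilon}$.

By Alexandrov's theorem, $v$ is twice differentiable at almost every $x\in Z_{12\varepsilon}$. At such a point $u_\xi$ touches $v$ from above, so $\nabla v(x)=\nabla u(x+\xi)$. In particular $\nabla v_n\to\nabla u$ in $L^\infty(Z_{12\varepsilon})$.

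Suppose also that $\nabla v(x)\ne0$. By the weak comparison principle, the weak supersolution $u$ is a viscosity supersolution. Therefore $-\Delta_mv(x)\ge f(x+\xi)\ge f(x)-o(1)$. Taylor's formula, (3.3) and Fatou's lemma give
$$\liminf_iL_{k_i}v(x)\ge-\frac{m-1}2\int|\nabla v\cdot z|^{m-2}\,(z\cdot D^2v\,z)\,k(z)\,dz=-\Delta_mv(x).$$
The equality follows by differentiating the normalization of $k$ twice. Fatou's lemma in $x$ now gives (3.4).

*Case $s<1$.* Put $k_i=\min(K^0,i)$, and let $O$ be the interior of $Z_{11\varepsilon}$. All $u_\xi$ with $|\xi|\le\tau_n$ satisfy $L^0u_\xi\ge f_n$ in $O$, with a common $f_n=f-o(1)$. We first show that
$$L^0v\ge f_n\quad\text{weakly in }O.\tag{3.5}$$
Consider the convex functional
$$\Phi(\phi)=\frac1{2m}\iint_{x\in O\text{ or }y\in O}|\phi(x)-\phi(y)|^mK^0(x-y)-\int_Of_n\phi .$$
It satisfies $\Phi(\phi\wedge\tilde\phi)+\Phi(\phi\vee\tilde\phi)\le\Phi(\phi)+\Phi(\tilde\phi)$.

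Let $0\le\psi\in W^{s,m}$ have compact support in $O$. If $\phi\le v+\psi$ has finite energy, then $0\le(\phi-u_\xi)_+\le\psi$. Since $u_\xi$ is a supersolution, convexity gives $\Phi(\phi\vee u_\xi)\ge\Phi(u_\xi)$. Hence $\Phi(\phi\wedge u_\xi)\le\Phi(\phi)$.

Start with $\phi=v+\psi$ and repeat this along a dense sequence of $\xi$ in $\overline{B_{\tau_n}}$. The resulting functions decrease to $v$, so $\Phi(v)\le\Phi(v+\psi)$ by Fatou's lemma. Replacing $\psi$ by $t\psi$ and letting $t\downarrow0$ gives (3.5).

Next, let $\mu_r(x)$ be the mean of $j(v(x)-v(x+r\omega))$ over unit vectors $\omega$. Let $\eta$ be a Lipschitz cutoff equal to $1$ on $O$ and supported in $Z_{12\varepsilon}$. By symmetrization, $\int\eta\mu_r$ is the mean of
$$\frac12\int j(v(x)-v(x+r\omega))\,(\eta(x)-\eta(x+r\omega))\,dx,$$
so it is at most $C_nr^m$. By (3.3), $\mu_r\ge-C_nr^m$ on $Z_{12\varepsilon}$. Together these give $\|\mu_r\|_{L^1(O)}\le C_nr^m$.

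Since $\int_0^\varepsilon r^{m-sm-1}dr<\infty$, the functions $L_{k_i}v$ converge in $L^1(O)$. Their limit is the distribution $L^0v$, so it is at least $f_n$ almost everywhere. This proves (3.4).

We also need convergence of the energies:
$$(v_n(x)-v_n(y))_+^mK\to(u(x)-u(y))_+^mK\quad\text{in }L^1(\{x\in Z_{10\varepsilon},\ |x-y|<\varepsilon\}).\tag{3.6}$$
Let $\eta$ now be a cutoff equal to $1$ on $Z_{10\varepsilon}$ and supported in $O$. Put
$$Q(\phi)=\iint\eta(x)^m(\phi(x)-\phi(y))_+^mK^0(x-y)\,dx\,dy .$$
Test (3.5) with $\eta^m(u-v)\ge0$. Use $\eta(x)^m-\eta(y)^m\le m\eta(x)^{m-1}|\eta(x)-\eta(y)|$, Hölder's inequality and the uniform convergence $v_n\to u$. The result is
$$Q(v)\le Q(v)^{1-1/m}\big(Q(u)^{1/m}+o(1)\big)+o(1).$$
Thus $\limsup Q(v_n)\le Q(u)$. Fatou's and Scheffé's lemmas give (3.6), since $K-K^0$ is bounded.

**Step 3. Most intervals are short.** Let $\chi(x,t,e)=1$ if $|J(x,t)|>\varepsilon^2$, and $\chi=0$ otherwise. If $\chi=1$, then the segment from $x$ of length $\varepsilon^2/2$ in one of the directions $\pm e$ lies in $\{v>t\}$. Polar coordinates and (3.1) give
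$$\int\chi\,de\le C\varepsilon^{-2N}|\{v>t\}|\le C\varepsilon^{-2N}t^{1-m}.$$
With $M=\varepsilon^{-(2N+1)/(m-1)}$, it follows that
$$\int\chi(x,t,e)\,de\le C\varepsilon+\mathbf 1_{t\le M}.\tag{3.7}$$

Let $k$ be admissible and supported in $\overline{B_\varepsilon}$, and write $z=x-y$. Then
$$\big|S_{c(x,t)}(x,y)-\varphi(x,e)\big(2k+(z\cdot e)\partial_ek\big)(z)\big|\le C(\varepsilon+\chi)\,(k+|z||\nabla k|)(z)\,\mathbf 1_{Z_{3\varepsilon}}(x).\tag{3.8}$$
For $\chi=1$, this holds because $X_c$ is $C$-Lipschitz and supported in $Z_{2\varepsilon}$. For $\chi=0$ and $|z|\le\varepsilon$, both $x_1$ and $y_1$ are within $\delta$ of $c=c(x,t)$. In that case $\partial_1X_c=\varphi$ at $x$ and at $y$, and $X_c(x)-X_c(y)=\varphi(x,e)z_1+O(\varepsilon|z|)$.

**Step 4. The diffusion term.** Combine (2.3), (3.7) and (3.8):
$$\begin{aligned}\int\bar wL_{k_i}v\le{}&\frac1m\iiint\varphi(x,e)(v(x)-v(y))_+^m\big(2k_i+(z\cdot e)\partial_ek_i\big)\,dx\,dy\,de\\&+C\int_{Z_{3\varepsilon}}\!\int\Big(\varepsilon(v(x)-v(y))_+^m+(v(x)\wedge M-v(y))_+^m\Big)(k_i+|z||\nabla k_i|)\,dy\,dx .\end{aligned}$$
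We let $i\to\infty$, using that $v$ is Lipschitz, and then $n\to\infty$.

Suppose $s=1$. Integration by parts and the normalization of $k$ give
$$\int(\eta\cdot z)_+^m\big(2k+(z\cdot e)\partial_ek\big)\,dz=|\eta|^m-m|\eta|^{m-2}(\eta\cdot e)^2 .$$
So the first term tends to $\iint\varphi G$. In the limit, the second term is at most $C\int_U(\varepsilon+\mathbf 1_{u\le2M})\Gamma$.

Suppose $s<1$. Then $k_i+|z||\nabla k_i|\le CK\mathbf 1_{B_\varepsilon}$. The mean over $e$ of the kernel in the first term tends to
$$2K^0+\tfrac1Nz\cdot\nabla K^0\le\big(1-\tfrac{sm}N\big)K\mathbf 1_{B_\varepsilon}.$$
By (3.6), the first term is in the limit at most $\iint\varphi G$. For the second term, use (3.6) and
$$(u(x)\wedge M-u(y))_+\le \frac M{u(x)}\,(u(x)-u(y))_+ .$$

In both cases the second term is in the limit at most $C\varepsilon E(U)+CM^m\int_U\Gamma u^{-m}$. This is negligible by (3.1).

The quantity $\limsup_n\int\bar wf_0$ is also negligible. Indeed, by (2.2) it is at most $C\varepsilon E(U)$ if $s=1$. If $s<1$, it is at most $C\varepsilon^{-sm}\int_Zu^m$, and Lemma 5 applies. Thus (3.4) gives
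$$\limsup_n\int\bar w\,hVu^{p-1}\le\iint\varphi G+\text{negligible}.\tag{3.9}$$

**Step 5. The source term.** Replacing $u^{p-1}$ by $v^{p-1}$ in the integral on the left of (3.9) changes it by $o(1)$.

We first record a simple bound. Let $W>0$ have a $(C/\varepsilon)$-Lipschitz logarithm, and let $q>0$. In (2.1), discard the intervals longer than $\varepsilon^2$. On each remaining interval $W$ varies by a factor at most $\exp(C\varepsilon)$, so Lemma 3 gives
$$\int w_eWv^{q-1}\ge\exp(-C\varepsilon)\int\varphi W\int_0^{v(x)}t^{q-1}(1-\chi)\,dt\,dx.\tag{3.10}$$

If $\beta=0$, then $hVu^{p-1}=hg\,v^{2p-1}+o(1)$ on $Z_{2\varepsilon}$. We apply (3.10) with $W=hg$ and $q=2p$.

If $\beta>0$, split $I_\beta=I'+I''$ with $I''=\min(I_\beta,\varepsilon^{\beta-N})$. Since $|\nabla\log I''|\le N/\varepsilon$, we can apply (3.10) with $W=h\,(I''*\varrho)$ and $q=p$. For the other part, the Lipschitz bounds on $\log g$ and $\log h$ give
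$$w_e\,h\,(I'*\varrho)\ge\exp(-C\varepsilon)\,w[hg\varphi]\,(I'*v^p).$$
Apply (2.4) and (3.8) to the weight $hg\varphi$ and the kernel $\min(I',i)$, and let $i\to\infty$. The function $hg$ is comparable to a constant on $D$, so the error in (3.8) is multiplied by at most $Ch(x)g(x)$. To identify the main term, note that
$$2I''+2I'+(z\cdot e)\partial_eI'=2I_\beta-(N-\beta)(e\cdot\hat z)^2I_\beta\mathbf 1_{B_\varepsilon}.$$
Also $I'+|z||\nabla I'|\le CI_\beta\mathbf 1_{B_\varepsilon}$, and $g(x)u(y)^p=(1+O(\varepsilon))\varrho(y)$ for $x\in Z_{3\varepsilon}$, $|x-y|\le\varepsilon$.

In both cases, averaging over $e$ and using (3.7) gives
$$\liminf_n\int\bar w\,hVu^{p-1}\ge\iint\varphi H-C\int_UF\big(\varepsilon+\min(1,M/u)^p\big).$$
The last integral is negligible by Lemma 5. Together with (3.9), this proves the proposition. ∎

## 4. Proof of Theorem 1

The rescaling $u\mapsto R^\sigma u(x_0+R\,\cdot)$ preserves (1.1). By rescaling and a chain of balls, it suffices to prove that a solution in $B_{100}$ satisfies
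$$A:=\inf_{B_4}u\le C,\qquad\sup_{B_1}u\le CA .$$
Replace $u$ by $u/A$. Then $a,b$ become $\lambda a,\lambda b$ with $\lambda=A^{2p-m}$, and $\inf_{B_4}u=1$. We use Section 3 with $D=B_4$, $g=1$, $h=\lambda b$ and $\varrho=u^p$.

**Step 1. Weak estimates.** The weak Harnack inequality gives $\int_{B_4}u^{m-1}\le C$. Hence $1\le u\le C$ on a set $\Sigma\subset B_1$ of measure at least $|B_1|/2$.

Test the lower inequality in (1.1) with $\eta^mu^{1-m}$, where $\eta$ is a cutoff equal to $1$ on $B_4$ and supported in $B_5$. If $s=1$, Young's inequality gives
$$\int_{B_4}(\Gamma+F)u^{-m}\le C.\tag{4.1}$$

If $s<1$, consider a pair with $u(x)>u(y)$, and put $\theta=u(x)/u(y)$ and $\tau=1-1/\theta$. In $\langle Lu,\eta^mu^{1-m}\rangle$, the kernel $K(x-y)$ is multiplied by
$$\tau^{m-1}\big(\eta(x)^m-\eta(y)^m\big)-\tau^{m-1}(\theta^{m-1}-1)\eta(y)^m .$$
Terms containing $\eta(y)$ are read as zero where $\eta(y)=0$. We have $\theta^{m-1}-1\ge c\,\tau\theta^{m-1}$. By Young's inequality, the displayed expression is therefore at most
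$$C|\eta(x)-\eta(y)|^m-c\,\tau^m\big(\eta(x)^m+\theta^{m-1}\eta(y)^m\big).$$
This again gives (4.1). Keeping only the pairs with $y\in\Sigma$ and $\theta\ge2$, we also get
$$\int u^{m-1}(1+|x|)^{-N-sm}\,dx\le C\qquad(s<1).\tag{4.2}$$

So (3.1) holds with a universal $C_0$. Restricting (4.1) to $\Sigma$ gives $\lambda\int_\Sigma V\le C$. Since $u\ge1$ in $B_4$, this yields
$$\lambda\le C,\qquad\text{and}\qquad\lambda\int u^p(1+|y|)^{\beta-N}dy\le C\quad\text{if }\beta>0.\tag{4.3}$$
In particular $A\le C$, because $2p>m$.

**Step 2. The energy bound.** Let $2\le r<r'\le3$, $d=r'-r$ and $\varepsilon\le d/50$. Let $0\le\varphi\le1$ be a $(C/d)$-Lipschitz cutoff equal to $1$ on $B_r$ and supported in $Z=\overline{B_{r+d/2}}$. Write $\mathcal R$ for any quantity of the form $Cd^{-1}(\varepsilon E(B_{r'})+\varepsilon^{-C})$. Proposition 6 and (3.2) give
$$\frac{p^*}p\int\varphi F\le\int\varphi\Gamma+\mathcal R.\tag{4.4}$$
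Testing the upper inequality in (1.1) with $\varphi u$ gives
$$\int\varphi\Gamma\le\frac ab\int\varphi F+\mathcal R.\tag{4.5}$$

To verify (4.5), note that the cutoff error is at most $\int u|\nabla u|^{m-1}|\nabla\varphi|$ if $s=1$. If $s<1$, it is at most
$$\iint(u(x)-u(y))_+^{m-1}u(y)(\varphi(y)-\varphi(x))_+K(x-y)\,dx\,dy .$$
The first integral, and the part $|x-y|<\varepsilon$ of the second, are at most $Cd^{-1}E(B_{r'})^{1-1/m}(\int_Zu^m)^{1/m}$. By (4.2), the remaining part is at most $C\varepsilon^{-N-sm}\int_Zu$. Young's inequality and Lemma 5 bound all these terms by $\mathcal R$.

Since $p^*/p>a/b$, (4.4) and (4.5) imply $E(B_r)\le\mathcal R$. Choosing $\varepsilon=cd$ with $c$ small gives
$$E(B_r)\le\tfrac12E(B_{r'})+Cd^{-C}.$$
As $E(B_3)<\infty$, the iteration lemma gives $E(B_2)\le C$. The Sobolev–Poincaré inequality and the bound on $\Sigma$ then give
$$\int_{B_2}u^{m^*}\le C,\qquad m^*=\frac{Nm}{N-sm}.\tag{4.6}$$

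**Step 3. The pointwise bound.** We use De Giorgi's iteration. For $T\ge1$ put
$$T_i=(2-2^{-i})T,\quad r_i=1+2^{-i},\quad\Omega_i=B_{r_i}\cap\{u>T_i\},\quad Y_i=\int_{\Omega_i}u^{m^*}\le C .$$
Then $\int_{\Omega_i}u^t\le T^{t-m^*}Y_i$ for every $t\le m^*$.

Test (1.1) with $\eta^m(u-T_i)_+$, where $\eta$ is a cutoff equal to $1$ on $B_{r_{i+1}}$ and supported in $B_{(r_i+r_{i+1})/2}$. This gives the usual Caccioppoli inequality. For $s<1$ it is the computation of [DKP2, Theorem 1.4], with the tail bounded by (4.2). Since $u\le2^{i+2}(u-T_i)$ on $\Omega_{i+1}$, Sobolev's inequality yields
$$Y_{i+1}^{m/m^*}\le C^{i+1}\Big(\int_{\Omega_i}u^m+\lambda\int_{\Omega_i}\eta^mVu^p\Big).$$

We claim that the right side is at most $C^{i+1}T^{-c}Y_i$ for some $c>0$. For $\beta=0$, this follows from $m<2p<m^*$ and $\lambda\le C$.

For $\beta>0$, note that $2p^*=m^*(1+\beta/N)$. So we can choose $\vartheta>N/\beta$ with $2p<m^*(1+1/\vartheta)$. Split the potential into the contributions of $\Omega_i$, $B_{r_i}\setminus\Omega_i$ and $B_{r_i}^c$. By Hölder's inequality, (4.3) and (4.6), on the support of $\eta$ we have
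$$\lambda V\le C\,I_\beta*(u^p\mathbf 1_{\Omega_i})+CT^{(p-m^*/\vartheta)_+}+C^{i+1}.$$
The last two terms are multiplied by $\int_{\Omega_i}u^p\le T^{p-m^*}Y_i$. They give the claimed bound, by the choice of $\vartheta$ and because $p<m^*$. By the Hardy–Littlewood–Sobolev inequality, the first term contributes at most
$$C\Big(\int_{\Omega_i}u^{2Np/(N+\beta)}\Big)^{1+\beta/N}\le CT^{-c}Y_i,$$
because $2Np/(N+\beta)<m^*$. This proves the claim.

Since $m^*/m>1$ and $Y_0\le C$, a large universal $T$ forces $Y_i\to0$. Thus $u\le2T$ in $B_1$, which proves both estimates. Letting $R\to\infty$ gives the Liouville theorem. ∎

## 5. Proof of Theorem 2

Put $\varrho=|x|^\gamma u^p$, $V=I_\beta*\varrho$ and
$$\mathcal E(r)=\int_{B_r}\big(|x|^{-\alpha}|\nabla u|^m+\varrho V\big).$$
In Steps 1–4 we assume $p<p^*_{\alpha,\gamma}$.

**Step 1. The origin.** Suppose $u\le M$ in $B_2\setminus\{0\}$. Test with $(M-u)\eta^m$, where $0\le\eta\in C_c^\infty(B_2\setminus\{0\})$. This gives
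$$\int|x|^{-\alpha}\eta^m|\nabla u|^m\le CM^m\int|x|^{-\alpha}|\nabla\eta|^m .$$
Since $N>m+\alpha$, it follows that $\int_{B_1}|x|^{-\alpha}|\nabla u|^m<\infty$. From now on we assume only this last condition.

Hardy's inequality gives $\int_{B_1}|x|^{-\alpha-m}u^m<\infty$. Let $0\le\zeta\in C_c^\infty(\mathbb R^N)$ equal $1$ near $0$. Testing with $\zeta u$, with a cutoff at the origin that is then removed, gives
$$\int\zeta\varrho V=\int\zeta|x|^{-\alpha}|\nabla u|^m+\int|x|^{-\alpha}u|\nabla u|^{m-2}\nabla u\cdot\nabla\zeta.\tag{5.1}$$
In particular $\mathcal E(r)<\infty$ for every $r$.

**Step 2. Weak estimates on an annulus.** Let $D=\{\frac12<|x|<4\}$, $g=|x|^\gamma$ and $h=|x|^{\alpha+\gamma}$. In $D$ the equation reads
$$-\Delta_mu=hVu^{p-1}-\alpha|x|^{-2}|\nabla u|^{m-2}\nabla u\cdot x .$$
Put $A=\inf_Du$. The weak Harnack inequality gives $\int_Du^{m-1}\le CA^{m-1}$. Testing (1.4) with $\eta^mu^{1-m}$ gives $\int_D(\Gamma+F)u^{-m}\le C$.

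Now $V\ge cA^p$ on $D$, and $A\le u\le CA$ on half of $D$. Hence $A^{2p-m}\le C$. So (3.1) holds with a universal $C_0$.

**Step 3. The Pohozaev identity.** Freeze $f=|x|^\gamma Vu^{p-1}$. By convexity, $u$ minimizes $\int(\frac1m|x|^{-\alpha}|\nabla\phi|^m-f\phi)$ among its perturbations with compact support in $\mathbb R^N\setminus\{0\}$.

Let $Y\in C_c^\infty(\mathbb R^N\setminus\{0\};\mathbb R^N)$. Differentiating along $u\circ(\mathrm{id}+tY)^{-1}$ gives, for $\beta>0$,
$$\begin{aligned}&\int\Big(\tfrac1m\operatorname{div}(|x|^{-\alpha}Y)|\nabla u|^m-|x|^{-\alpha}|\nabla u|^{m-2}\nabla u\cdot DY\nabla u\Big)=-\int fY\cdot\nabla u\\&\quad=\frac1p\int\varrho V\Big(\operatorname{div}Y+\gamma\frac{Y\cdot x}{|x|^2}\Big)-\frac{N-\beta}{2p}\iint\frac{(Y(x)-Y(y))\cdot z}{|z|^2}I_\beta(z)\varrho(x)\varrho(y),\end{aligned}$$
where $z=x-y$. The second equality is an integration by parts, carried out with the kernel $(\tau+|z|^2)^{(\beta-N)/2}$ and followed by $\tau\downarrow0$. For $\beta=0$, the last term is replaced by $-\frac1{2p}\int\varrho^2\operatorname{div}Y$. Since $\mathcal E$ is finite, dominated convergence extends the identity to $Y=\zeta(x)x$.

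Let $2\le r<r'\le3$, $d=r'-r$, $\varepsilon\le d/50$ and $Z=\{r\le|x|\le r+d/2\}$. Take $\zeta$ radially nonincreasing, equal to $1$ on $B_r$, zero outside $B_{r+d/2}$, and with $\|\zeta\|_{C^i}\le Cd^{-i}$ for $i=1,2$. Put $\varphi_0=-x\cdot\nabla\zeta\ge0$. Then $DY=\zeta\,\mathrm{Id}-\varphi_0\,\hat x\otimes\hat x$, and
$$\frac{(Y(x)-Y(y))\cdot z}{|z|^2}=\frac{\zeta(x)+\zeta(y)}2-q(x,y),\qquad q=\frac{(\zeta(y)-\zeta(x))(|x|^2-|y|^2)}{2|z|^2}\ge0 .$$
For $x\in Z$ and $|z|<\varepsilon$, Taylor's formula gives $q\ge\varphi_0(x)(\hat x\cdot\hat z)^2-Cd^{-2}\varepsilon$. For all other pairs we use $q\ge0$. With $G$ and $H$ as in Section 3, we obtain
$$\frac{N+\beta+2\gamma}{2p}\int\zeta\varrho V-\frac{N-m-\alpha}m\int\zeta|x|^{-\alpha}|\nabla u|^m\le\int\varphi_0|x|^{-\alpha}(H-G)(x,\hat x)\,dx+Cd^{-2}\varepsilon\,\mathcal E(r').\tag{5.2}$$
For $\beta=0$, this holds without the last term.

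**Step 4. Nonexistence.** For $0<\theta<1$, put
$$\varphi(x,e)=c_\theta\,\varphi_0(x)|x|^{-\alpha}\big(1-|e-\hat x|/\theta\big)_+,$$
where $c_\theta\le C\theta^{1-N}$ is chosen so that $\int\varphi\,de=\varphi_0|x|^{-\alpha}$. Proposition 6 applies with $\Lambda\le Cd^{-2}\theta^{-N}$.

The function $H-G$ is Lipschitz in $e$ with constant $C(\Gamma+F)$. Hence the integral on the right of (5.2) differs from $\iint\varphi(H-G)$ by at most $Cd^{-1}\theta\,\mathcal E(r')$.

By Young's inequality and Lemma 5, the last term of (5.1) is in absolute value at most $Cd^{-1}(\varepsilon\mathcal E(r')+\varepsilon^{-C})$. The assumption $p<p^*_{\alpha,\gamma}$ says that the first coefficient in (5.2) exceeds the second. Therefore
$$\mathcal E(r)\le Cd^{-1}\theta\,\mathcal E(r')+Cd^{-2}\theta^{-N}\big(\varepsilon\,\mathcal E(r')+\varepsilon^{-C}\big).$$
Choose $\theta=cd$ and then $\varepsilon=c'd^{N+2}$, with $c,c'$ small. The iteration lemma gives $\mathcal E(2)\le C$, with $C$ independent of $u$.

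Apply this bound to the solutions $R^{\bar\sigma}u(R\,\cdot)$, where $\bar\sigma=\frac{m+\alpha+\beta+2\gamma}{2p-m}$. We get
$$\int_{B_{2R}}|x|^{-\alpha}|\nabla u|^m\le CR^{N-m-\alpha-m\bar\sigma}.$$
The exponent is negative exactly when $p<p^*_{\alpha,\gamma}$. Letting $R\to\infty$ shows that $u$ is constant, which contradicts (1.4).

**Step 5. Existence for $p=p^*_{\alpha,\gamma}$.** This is a standard concentration-compactness argument in one variable. Write $u=|x|^{-\kappa}U(\log|x|)$ with $\kappa=(N-m-\alpha)/m>0$. Up to constant factors, the two energies become
$$\mathcal D(U)=\int_{\mathbb R}|U'-\kappa U|^m,\qquad\mathcal Q(U)=\int_{\mathbb R}(k*|U|^p)|U|^p .$$
Here $k$ is the Dirac mass if $\beta=0$. If $\beta>0$, then
$$k(t)=\int_{S^{N-1}}(2\cosh t-2\omega_1)^{(\beta-N)/2}d\omega\in L^1(\mathbb R).$$
The quantity $\mathcal D^{1/m}$ is an equivalent norm on $W^{1,m}(\mathbb R)$, and $\mathcal Q(U)\le C\|U\|_\infty^{2p-m}\mathcal D(U)$.

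Let $U_i\ge0$ be a maximizing sequence for $\mathcal Q$ on $\{\mathcal D=1\}$, and let $\mathcal Q^*\in(0,\infty)$ be the supremum. By the last inequality, $\|U_i\|_\infty$ is bounded below. So after translations, a subsequence converges weakly and locally uniformly to some $U\ne0$.

Cut $U_i$ off near $|t|=R$, let $i\to\infty$ and then $R\to\infty$. This gives
$$\mathcal Q^*\le\mathcal Q(U)+\mathcal Q^*(1-\mathcal D(U))^{2p/m}\le\mathcal Q^*\big(\mathcal D(U)^{2p/m}+(1-\mathcal D(U))^{2p/m}\big).$$
Since $2p>m$, we conclude that $\mathcal D(U)=1$ and that $U$ is a maximizer.

Nonnegative variations of $U$ do not decrease $\mathcal Q$, so they do not decrease $\mathcal D$. Thus $u$ is a supersolution, and it is positive by the weak Harnack inequality. Two-sided variations now give (1.4) up to a positive factor. This factor is removed by multiplying $u$ by a constant. If $\beta>0$, the potential is finite away from $0$ because $\varrho\le C|x|^{-(N+\beta)/2}$. ∎
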